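\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\title{\bf Exact solutions of the (1+1)-dimensional Dirac equation
for static scalar fields beyond the Natanzon class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We find the spectrum, spinors and transmission probability of the
(1+1)-dimensional Dirac equation for a five-parameter family of scalar kinks
and their isospectral deformations. A generic member cannot be reached from a
Natanzon potential by any finite sequence of supersymmetry transformations. Up
to such transformations, this family completes the list of potentials solvable
by Gauss hypergeometric functions of an energy-independent argument. A
subfamily satisfies the supersymmetric WKB condition exactly without being
shape invariant.
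\end{abstract}

\section{Introduction}

A fermion moving in a static scalar field in (1+1) dimensions \cite{JR} is a
basic realization of supersymmetric quantum mechanics (SUSY QM) \cite{CKS}.
Darabi, Moayedi and Ahmadi \cite{DMA} applied Mielnik's generalized
factorization \cite{Mi} to the field $2\tanh x$ and solved the Dirac equation
for the resulting one-parameter family.

Much larger solvable families are known. Natanzon \cite{Na} found the
potentials solved by a single hypergeometric function. Their SUSY partners
include the rational extensions related to exceptional polynomials \cite{OS},
which have been carried over to the Dirac equation \cite{Ho}. L\'opez-Ortega
\cite{LO}, A.~Ishkhanyan \cite{Is} and T.~and A.~Ishkhanyan \cite{II} found
further potentials, solved by sums of two Gauss functions. In these the
quadratic polynomial that defines Natanzon's change of variable has a double
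zero. Completeness theorems are known for some classes of potentials rational
in $x$ \cite{DG,Ob,Co}, for exceptional polynomials \cite{GGM}, and for
monodromy-free operators with a polynomial weight \cite{GM}. To our knowledge
there is none for a general hypergeometric change of variable.

In this paper we solve the Dirac equation for a family of kinks in which the
two zeros are distinct and one is assigned to each spinor component
(Theorem~1). The result of \cite{DMA} is a special case. The corresponding
potentials lie in the general Heun class \cite{BWN}, but we have not found their
hypergeometric solution in the literature. We then show that no further family
exists (Theorem~2), and that this one does not reduce to the earlier ones
(Theorem~3). We also obtain a negative answer to the question of Khare and
Varshni \cite{KV,NS} whether shape invariance is necessary for the exactness of
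the supersymmetric WKB (SWKB) condition.

Three ideas have precedents. Rigidity of the hypergeometric monodromy goes back
to Riemann and was used to classify potentials in \cite{Co}. Intertwining
operators are factorized in a similar way in \cite{GGM}. A splitting of the
weight into two polynomial factors appears in \cite{GM}.

\section{Dirac equation with a static scalar field and its SUSY partners}

With $\gamma^0=\sigma^1$, $\gamma^1=i\sigma^3$ and time dependence
$e^{-i\epsilon t}$, the equation $[i\gamma^\mu\partial_\mu-\phi(x)]\Psi=0$ reads
\begin{equation}
A\Psi^{(1)}=\epsilon\Psi^{(2)},\qquad A^\dag\Psi^{(2)}=\epsilon\Psi^{(1)},
\label{dirac}
\end{equation}
where $A=d/dx+\phi$ and $A^\dag=-d/dx+\phi$. The components are eigenfunctions,
with eigenvalue $E=\epsilon^2$, of $H_1=A^\dag A$ and $H_2=AA^\dag$. These have
the potentials $\phi^2\mp\phi'$. A prime always means $d/dx$.

Conversely, let $H=-d^2/dx^2+V$ and let $U\neq0$ solve $HU=E_0U$. With
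$\phi=-U'/U$ we have $H=A^\dag A+E_0$. We call the passage to $AA^\dag+E_0$ a
{\it step}, and a finite sequence of steps a {\it chain}. Steps are reversible.
They are understood locally, so $U$ and $E_0$ may be complex and the
intermediate potentials may be singular.

The generalized SUSY of \cite{Mi,DMA} is a chain of two steps. Suppose that the
zero mode $\psi_0=\exp(-\int\phi)$ is normalizable, and put
\begin{equation}
\Phi=\phi+g,\qquad g=\frac{\psi_0^2}{\lambda I(\infty)+I(x)},\qquad
I(x)=\int_{-\infty}^x\psi_0^2\,dx,
\label{Phi}
\end{equation}
with real $\lambda\notin[-1,0]$. Then $g'+2\phi g+g^2=0$, so $\Phi$ and $\phi$
have the same $H_2$. For $\epsilon\neq0$ the spinors in the field $\Phi$ are
therefore
\begin{equation}
\tilde\Psi^{(1)}=\Psi^{(1)}+\epsilon^{-1}g\,\Psi^{(2)},\qquad
\tilde\Psi^{(2)}=\Psi^{(2)},
\label{tilde}
\end{equation}
and the zero mode is $\psi_0/[\lambda I(\infty)+I]$. For the kinks below $g$
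decays exponentially at both ends. Hence $\Phi$ and $\phi$ have the same
spectrum and transmission probability.

\section{Exact solutions for a five-parameter family of kinks}

Let $p,q,w$ be real polynomials in $z$ of degree at most one, with $p,q>0$ on
$[0,1]$ and $w(0)<0<w(1)$. Put $R=pq$. Subscripts $0$ and $1$ denote values at
$z=0$ and $z=1$. The subscript $\infty$ denotes the coefficient of $z$ in a
linear function and of $z^2$ in a quadratic one, so that $R_j=p_jq_j$ for
$j=0,1,\infty$. We define
\begin{equation}
\frac{dx}{dz}=\frac{\sqrt{pq}}{z(1-z)},\qquad
\phi=\frac{w}{\sqrt{pq}}+\frac14\Big(\ln\frac pq\Big)'
=\frac{w}{\sqrt{pq}}+\frac{(p_1q_0-p_0q_1)\,z(1-z)}{4(pq)^{3/2}} .
\label{field}
\end{equation}
The interval $0<z<1$ is mapped onto the real line. The field is smooth and tends
exponentially to $\phi_-=w_0/\sqrt{R_0}<0$ and $\phi_+=w_1/\sqrt{R_1}>0$. Since
$(p,q)\to(kp,q/k)$ changes nothing, there are five parameters besides
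translation.

We substitute $\Psi^{(1)}=(q/p)^{1/4}u$ and $\Psi^{(2)}=(p/q)^{1/4}v$. The
logarithmic term of $\phi$ cancels in both equations (\ref{dirac}). With
$Y=(u,v)^T$ and $D=z(1-z)\,d/dz$ they become
\begin{equation}
DY=MY,\qquad
M=\begin{pmatrix}-w&\epsilon p\\-\epsilon q&w\end{pmatrix}=(1-z)M_0+zM_1 .
\label{sys}
\end{equation}
This system is singular only at $0,1,\infty$. With $M_\infty=M_1-M_0$ we have
$M_j^2=\mu_j^2$, where
\begin{equation}
\mu_j=\sqrt{w_j^2-ER_j},\qquad j=0,1,\infty .
\label{mu}
\end{equation}
For $\epsilon\ne0$ we set
\begin{gather*}
a=\mu_0+\mu_1-\mu_\infty,\qquad b=\mu_0+\mu_1+\mu_\infty,\qquad c=1+2\mu_0,\\
\xi=(\epsilon p_0,\ \mu_0+w_0)^T,\qquad \eta=(M_1+\mu_1)\xi .
\end{gather*}
Using $M_0M_1+M_1M_0=\mu_0^2+\mu_1^2-\mu_\infty^2$, we find
\begin{equation}
M_0\xi=\mu_0\xi,\qquad M_1\eta=\mu_1\eta,\qquad M_0\eta=ab\,\xi-\mu_0\eta .
\label{alg}
\end{equation}
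Hence $Y=z^{\mu_0}(1-z)^{\mu_1}(f\xi+h\eta)$ solves (\ref{sys}) if
\[
zf_z=ab\,h,\qquad h_z=-\frac{2\mu_0h}{z}+\frac{f+2\mu_1h}{1-z}.
\]
Eliminating $h$ gives the hypergeometric equation with parameters $a,b,c$, and
the case $ab=0$ follows by continuity. Thus
\begin{equation}
Y=z^{\mu_0}(1-z)^{\mu_1}\Big[F(a,b;c;z)\,\xi
+\frac zc\,F(a+1,b+1;c+1;z)\,\eta\Big].
\label{sol}
\end{equation}
Since $a+b+1-c=2\mu_1$, the Gauss connection formula \cite{Er} shows that the
coefficient of $(1-z)^{-\mu_1}$ as $z\to1$ is $K\eta$, where
\begin{equation}
K=\frac{\Gamma(1+2\mu_0)\,\Gamma(2\mu_1)}{\Gamma(1+a)\,\Gamma(1+b)} .
\label{K}
\end{equation}

{\it Bound states.} Let $m=\min|\phi_\pm|$. The continuum is $|\epsilon|\ge m$.
It contains no eigenvalue, because there $\mu_0$ or $\mu_1$ is imaginary or zero
and no solution decays at the corresponding end. At $\epsilon=0$ the only
normalizable solution is $u=z^{-w_0}(1-z)^{w_1}$, $v=0$.

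For $0<E<m^2$ we have $0<\mu_j<|w_j|$ for $j=0,1$, and
\begin{equation}
\mu_\infty^2-\mu_0^2-\mu_1^2=2|w_0w_1|+E(p_0q_1+p_1q_0)>0 .
\label{pos}
\end{equation}
Up to a factor, (\ref{sol}) is the only solution that decays as $x\to-\infty$.
The first component of $\eta$ is $\epsilon[p_0(\mu_1-w_1)+p_1(\mu_0+w_0)]$, and
both terms in the bracket are negative, so $\eta\ne0$. A bound state therefore
requires $K=0$, that is, $a=-n$ with $n=1,2,\dots$. In that case both series
terminate, and we obtain the normalizable solution
\begin{equation}
Y_n=z^{\mu_0}(1-z)^{\mu_1}\Big[nP_n^{(2\mu_0,\,2\mu_1-1)}(1-2z)\,\xi
+zP_{n-1}^{(2\mu_0+1,\,2\mu_1)}(1-2z)\,\eta\Big]
\label{bound}
\end{equation}
in terms of Jacobi polynomials. The function $\nu(E)=\mu_\infty-\mu_0-\mu_1$
vanishes at $E=0$. It is strictly increasing on $[0,m^2]$, because (\ref{pos})
and $R_\infty<R_0+R_1$ give
\[
2\,\frac{d\nu}{dE}=\frac{R_0}{\mu_0}+\frac{R_1}{\mu_1}
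-\frac{R_\infty}{\mu_\infty}>0 .
\]

{\it Scattering.} For $\epsilon>\max|\phi_\pm|$ take $\mu_j=-ik_j$ with
$k_j=\sqrt{ER_j-w_j^2}$, $j=0,1$. Then (\ref{sol}) describes a wave incident
from the right with amplitude $K\eta$ and transmitted with amplitude $\xi$. The
current is proportional to $\det(\bar Y,Y)$. The matrices $M_j$ are real and
traceless, so $\det(M_jX_1,X_2)=-\det(X_1,M_jX_2)$. With (\ref{alg}) this gives
\[
\det(\bar\eta,\eta)=-2\mu_1\det(\bar\xi,\eta),\qquad
2\mu_0\det(\bar\xi,\eta)=ab\,\det(\bar\xi,\xi).
\]
The transmission probability thus obeys $T^{-1}=-ab\,|K|^2k_1/k_0$. Since
$\{\bar a,\bar b\}=\{-a,-b\}$, the reflection formula for $\Gamma$ yields
\begin{equation}
T=\frac{\sinh2\pi k_0\,\sinh2\pi k_1}
{\sinh^2\pi(k_0+k_1)+\sin^2\pi\mu_\infty}.
\label{T}
\end{equation}

{\it Generalized SUSY.} We have
$\psi_0^2\,dx=q\,z^{-2w_0-1}(1-z)^{2w_1-1}dz$. The integral in (\ref{Phi}) is
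therefore a sum of incomplete beta functions,
\begin{equation}
I=q_0B_z(-2w_0,\,2w_1+1)+q_1B_z(1-2w_0,\,2w_1).
\label{I}
\end{equation}
We have proved the following.

\begin{theorem}
For the field (\ref{field}) the Dirac equation is solved by (\ref{sol}). Its
eigenvalues are exactly $\pm\epsilon_n$, where $n$ runs over the integers with
$0\le n<\nu(m^2)$ and $\epsilon_n$ is the unique root in $[0,m)$ of
\begin{equation}
\sqrt{w_\infty^2-R_\infty\epsilon^2}-\sqrt{w_0^2-R_0\epsilon^2}
-\sqrt{w_1^2-R_1\epsilon^2}=n .
\label{quant}
\end{equation}
The excited states are (\ref{bound}) and the transmission probability is
(\ref{T}). The six-parameter family $\Phi$ given by (\ref{Phi}) and (\ref{I})
has the same eigenvalues and the same $T$, with spinors (\ref{tilde}).
\end{theorem}

As an example, put $\tau=2z-1$, $p=(1+\delta\tau)/2$, $q=(1-\delta\tau)/2$ and
$w=\ell\tau/2$, with $|\delta|<1$ and $\ell>0$. Then
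\[
\frac{dx}{d\tau}=\frac{\sqrt{1-\delta^2\tau^2}}{1-\tau^2},\qquad
\phi=\frac{\ell\tau}{\sqrt{1-\delta^2\tau^2}}
+\frac{\delta(1-\tau^2)}{2(1-\delta^2\tau^2)^{3/2}} .
\]
Here $\mu_\infty^2-(\mu_0+\mu_1)^2=E$, so (\ref{quant}) gives
$2\mu_\infty=n+E/n$ with $E\ge n^2$. The levels are
\[
\epsilon_n^2=2n\sqrt{\ell^2-n^2\delta^2(1-\delta^2)}-n^2(1-2\delta^2),\qquad
0\le n<\frac{\ell}{\sqrt{1-\delta^2}} .
\]
For $\delta=0$ and $\ell=2$ we recover $\phi=2\tanh x$, the function $g$ of
\cite{DMA}, and $\epsilon_n^2=n(4-n)$. The allowed values are then $n=0,1$ and
the supersymmetry is unbroken. This corrects the range $n=1,2,3,\dots$ stated in
\cite{DMA}.

\section{Kinks of the $\phi^6$ model and the SWKB condition}

Now let $p=q$ be nonconstant, with zero $s$. The Schr\"odinger potentials of this
subfamily are among the conditionally integrable ones noted in \cite{II}. We
have $\phi=w/p$ and $\phi'\propto z(1-z)/p^3$. Each of $z/p$, $(1-z)/p$ and
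$1/p$ is an affine function of $\phi$, so
\begin{equation}
\phi'=P(\phi),\qquad \deg P=3 .
\label{cubic}
\end{equation}
Thus $\phi$ is a kink of the scalar theory with the sextic potential $P^2/2$.
Every increasing kink joining simple roots $\phi_-<0<\phi_+$ of a real cubic
arises in this way: take $1/p_0$ and $-1/p_1$ to be the slopes of $P$ at
$\phi_-$ and $\phi_+$.

For $0<E<m^2$ write $w^2-Ep^2=\mu_\infty^2(z-z_1)(z-z_2)$, where $0<z_1<z_2<1$.
The SWKB integral \cite{CBC} between the turning points is
\begin{align*}
\int\sqrt{E-\phi^2}\,dx
&=\mu_\infty\int_{z_1}^{z_2}\frac{\sqrt{(z-z_1)(z_2-z)}}{z(1-z)}\,dz\\
&=\pi\mu_\infty\Big[1-\sqrt{z_1z_2}-\sqrt{(1-z_1)(1-z_2)}\Big]=\pi\nu(E).
\end{align*}
Setting it equal to $n\pi$ gives exactly (\ref{quant}).

Suppose that the shape invariance relation
$\phi^2+\phi'=\hat\phi^2-\hat\phi'+{\rm const}$ held, where $\hat\phi$ is a kink
as above with $\hat\phi'=\hat P(\hat\phi)$ and $\deg\hat P\le3$. Then
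$\exp(-\int\hat\phi)$ would be the ground state of $H_2$. This is the second
component $v$ of (\ref{sol}) at $a=-1$, where the bracket equals
$Z=\xi+z(\eta-b\xi)/c$.

The vector $\eta-b\xi$ is nonzero, since otherwise (\ref{alg}) would give
$a=2\mu_0$. Also $Z(1)\neq0$, since $\mu_1+1$ is not an exponent at $z=1$. By
(\ref{sys}), the vectors $Z(0)$, $Z(1)$ and $\eta-b\xi$ are eigenvectors of
$M_0$, $M_1$ and $M_\infty$. Their second components are nonzero because
$\epsilon q_j\ne0$. So $v$ has a simple zero at a finite point other than $0,1$.
This point is not $s$, where $Dv=wv$ would make the zero double.

It follows that $\hat\phi$ has a simple pole in the complex $x$-plane, which is
impossible if $\deg\hat P=3$. If $\deg\hat P=2$, then $\hat\phi$ is meromorphic
in $x$. This is impossible too, because near $s$ we have
$x-x(s)\propto(z-s)^2$ and $\phi^2+\phi'\propto(x-x(s))^{-3/2}$ to leading
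order.

\begin{corollary}
For the kinks (\ref{cubic}) the condition
$\int\sqrt{\epsilon^2-\phi^2}\,dx=n\pi$ gives every level exactly, although this
family is not shape invariant.
\end{corollary}

\section{Classification of the hypergeometric potentials}

Let $V$ be analytic on an interval, with complex values allowed. We call $H$
{\it Gauss solvable} if there is a nonconstant analytic function $z(x)$,
independent of $E$, such that for uncountably many $E$ the general solution of
$H\psi=E\psi$ is
\begin{equation}
\psi=f(x)\big[\alpha(z)F+\beta(z)F_z\big].
\label{ansatz}
\end{equation}
Here $F(z)$ is the general solution of a hypergeometric equation and
$\alpha,\beta$ are rational. The functions $f,\alpha,\beta$ and the
hypergeometric parameters may depend on $E$ in any way. Natanzon's problem is
the case $\beta=0$. We call a step {\it rational} if $U_z/U$ is rational in $z$.
Such a step preserves the form (\ref{ansatz}).

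We first compute the monodromy of a Gauss solvable $H$. We then find a model
$H_*$ with matching monodromy and construct a chain from $H_*$ to $H$.

{\it Monodromy.} Put $r=(dx/dz)^2$ and $y=r^{-1/4}\psi$. Then
\begin{equation}
y_{zz}=Qy,\qquad Q=r(V-E)+r^{1/4}(r^{-1/4})_{zz}.
\label{normal}
\end{equation}
When (\ref{ansatz}) holds, the functions $\alpha F+\beta F_z$ form a
two-dimensional space that is stable under analytic continuation. They have
moderate growth everywhere and are meromorphic away from $0,1,\infty$. So they
satisfy a Fuchsian equation, whose normal form is (\ref{normal}). Hence
(\ref{normal}) is Fuchsian and has monodromy $\pm1$ around every point
$s\neq0,1,\infty$.

Comparing two values of $E$, we see that $r$ and $V$ are rational in $z$ and that
$r\,dz^2$ has at most double poles on the sphere. The monodromy around $s$ is
entire in $E$, so it equals the same sign for all $E$.

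The function $r$ has no pole at such a point $s$. A double pole would make the
exponents vary with $E$. Suppose the pole is simple. The exponents are
$(1\pm d)/2$ with an integer $d\ge1$. Writing $Q=\sum Q_i(z-s)^i$ and
$y=\sum y_k(z-s)^{k+(1-d)/2}$ with $y_0=1$, we get
\[
k(k-d)\,y_k=\sum_{i=1}^kQ_{i-2}\,y_{k-i}.
\]
Here $Q_{-1}$ has degree one in $E$ and the other $Q_i$ have degree at most one.
By induction the right side has degree exactly $k$ for $k\le d$. It does not
vanish identically at $k=d$, so a logarithm appears, which is a contradiction.
Therefore
\begin{equation}
r=\frac{R(z)}{z^2(1-z)^2},\qquad \deg R\le2 .
\label{r}
\end{equation}

The exponent differences at $j=0,1,\infty$ are $2\mu_j$, where
$\mu_j^2=C_j-ER_j$. The three constants $C_j$ define a polynomial $C$ of degree
at most two. Let $\chi=\prod(z-s)^{1/2}$, the product running over the points
$s\ne0,1,\infty$ with monodromy $-1$. We define the {\it parity} $\sigma$ to be
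$+1$ or $-1$ according as their number is even or odd. The functions $\chi y$
branch only at $0,1,\infty$. Their monodromy matrices $G_j\in SL_2(\C)$ have
product one, and
\begin{equation}
{\rm tr}\,G_0=-2\cos2\pi\mu_0,\quad {\rm tr}\,G_1=-2\cos2\pi\mu_1,\quad
{\rm tr}\,G_\infty=-2\sigma\cos2\pi\mu_\infty .
\label{traces}
\end{equation}
We are free to permute $0,1,\infty$ by a M\"obius change of $z$.

{\it Models.} For any $R$ and $C$, the parity $+1$ is realized by the Natanzon
potential, which is defined by
\begin{equation}
D^2u=\big[C-ER+\tfrac14z(1-z)\big]u,\qquad \psi=R^{1/4}u .
\label{N}
\end{equation}
If $R_0R_1R_\infty\ne0$, choose a zero $s$ of $R$ and a number $\omega$ with
$\omega^2=C(s)$. A second potential is then defined by
\begin{equation}
D^2u-\frac{z(1-z)}{z-s}(D+\omega)u=(C-ER)u,\qquad
\psi=R^{1/4}(z-s)^{-1/2}u .
\label{odd}
\end{equation}
This equation is equivalent to
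\[
Du=-\omega u+(z-s)v,\qquad Dv=\frac{C-\omega^2-ER}{z-s}\,u+\omega v .
\]
The matrix of this system is traceless and linear in $z$, with
$\mu_j^2=C_j-ER_j$. In particular $u$ is holomorphic at $s$, so $y$ changes sign
around $s$. Thus (\ref{odd}) realizes the parity $-1$.

To identify (\ref{odd}), we eliminate $v$ from (\ref{sys}) with $p=z-s$ and
$q=R/p$. The result is (\ref{odd}) with $C=w^2$ and $\omega=w(s)$. So
(\ref{odd}) is the equation of $H_1+E_0$ for a field (\ref{field}) whenever
\begin{equation}
C=w^2+E_0R,\qquad w(s)=\omega ,
\label{match}
\end{equation}
for some linear $w$. If $R$ has a second zero $\hat s\neq s$, we achieve
(\ref{match}) by requiring $w(\hat s)^2=C(\hat s)$. If $s$ is a double zero and
$\omega\ne0$, we achieve it by requiring $2\omega w_z=C_z(s)$. If $s$ is a double
zero and $\omega=0$, then (\ref{odd}) reads $\psi''=(C/R-E)\psi$ with $C(s)=0$.
This is the potential of \cite{II}:
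\begin{equation}
V=V_0+\frac{V_1}{z-s},\qquad \frac{dx}{dz}\propto\frac{z-s}{z(1-z)} .
\label{Ish}
\end{equation}

{\it Choice of the model.} We claim that there is a model $H_*$, with the same
$r$, whose monodromy representation has a nonzero homomorphism into that of $H$
for uncountably many $E$.

Suppose first that the monodromy of $H$ is irreducible for uncountably many $E$.
An irreducible pair $G_0,G_1\in SL_2(\C)$ is determined up to conjugation by the
traces of $G_0$, $G_1$ and $G_0G_1$ \cite{Go}. So it suffices to match
(\ref{traces}). If $\sigma=1$, we take (\ref{N}). If $\sigma=-1$ and some $R_j$
vanishes, we may assume $R_\infty=0$. Then $\mu_\infty$ is constant, and we take
(\ref{N}) with $\mu_\infty+\frac12$ in its place. In the remaining case we take
(\ref{odd}).

Suppose instead that the monodromy is reducible for all but countably many $E$.
On a small disc we can choose holomorphic branches $\mu_j(E)$ so that, for
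uncountably many $E$, the $G_j$ act on a common line by $-e^{2\pi i\mu_0}$,
$-e^{2\pi i\mu_1}$ and $-\sigma e^{2\pi i\mu_\infty}$. For these $E$ the sum
$\mu_0+\mu_1+\mu_\infty$ lies in $\frac12\mathbb Z$, so it is constant.

The functions $1$ and $\sqrt{e-E}$ with distinct $e$ are linearly independent.
Hence at least two $\mu_j$ are nonconstant, say $\mu_0$ and $\mu_1$, and all the
nonconstant ones have the form $\rho_j\sqrt{e-E}$ with a common $e$ and
$\sum\rho_j=0$. It follows that $R=[\rho_0(1-z)-\rho_1z]^2$. We take the constant
potential $V_*=e$, which is that of $H_1+e$ for $w=0$ and $p=q=\sqrt R$. Its
solutions are $\psi=[z^{\mu_0}(1-z)^{\mu_1}]^{\pm1}$. Its monodromy is a direct
sum of two characters, one of which is that of the invariant line. This proves
the claim.

{\it The intertwining operator.} Let $\Theta$ be such a homomorphism and let
$y_1,y_2$ be a basis of solutions of (\ref{normal}) for $H_*$. Define
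$\alpha,\beta$ by
\[
\Theta(\chi_*y_i)=\chi_*(\alpha y_i+\beta\,\partial_zy_i),\qquad i=1,2 .
\]
By Cramer's rule $\alpha$ and $\beta$ are single valued and of moderate growth.
So they are rational, with poles in a finite set that does not depend on $E$. For
infinitely many $E$ the orders of these poles have a common bound, so that
$(\alpha,\beta)$ lies in a fixed finite-dimensional space.

On this space, the requirement that
$y\mapsto(\chi_*/\chi)(\alpha y+\beta y_z)$ send solutions to solutions is a
homogeneous linear system with coefficients polynomial in $E$. It has a nonzero
solution for infinitely many $E$. Its maximal minors therefore vanish
identically, and it has a nonzero solution that is polynomial in $E$. We return
from $y$ to $\psi$ and replace each power $E^k$ by $H_*^k$ acting first. This
gives a differential operator $L\ne0$ with
\begin{equation}
HL=LH_*,\qquad L=\theta\hat L,\qquad \theta^2\in\C(z),\qquad
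\hat L\in\C(z)[\partial_z].
\label{L}
\end{equation}
The first equality holds because $HL-LH_*$ annihilates the eigenfunctions of
$H_*$ for every $E$.

{\it Factorization.} We use induction on the order of $L$. If the order is zero,
(\ref{L}) forces $L$ to be constant and $H=H_*$. Otherwise $H_*$ preserves the
finite-dimensional space $\ker L$, which therefore contains a solution $U\ne0$ of
$H_*U=E_0U$ for some $E_0$. Divide $\hat L$ on the right by $H_*-E_0$.

If the remainder vanishes, cancelling this factor gives an operator of the form
(\ref{L}) and of lower order. If it does not vanish, it is a first-order operator
with rational coefficients that annihilates $U$. Then $U$ defines a rational step
from $H_*$ to some $H_{**}$. We have $L=L_1A$ and $AH_*=H_{**}A$, so
$HL_1=L_1H_{**}$, with $L_1$ of the same form and of lower order. This completes
the induction and proves the following.

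\begin{theorem}
Every Gauss solvable Hamiltonian is obtained by a chain of rational steps from
one of the following, with complex parameters allowed:
\begin{enumerate}
\item[(i)] a Natanzon potential (\ref{N});
\item[(ii)] the potential (\ref{Ish});
\item[(iii)] the potential $\phi^2-\phi'+E_0$, with $\phi$ given by
(\ref{field}).
\end{enumerate}
In particular, if a component of the Dirac spinor has the form (\ref{ansatz}),
then the scalar field is $\mp U'/U$ for a zero-energy solution $U$ of a
Hamiltonian obtained in this way.
\end{theorem}

\section{Independence from the earlier families}

We now show that (iii) cannot be dropped, even if arbitrary steps and a different
variable $z$ are allowed. We call the field (\ref{field}) {\it generic} if $R$
has two distinct zeros and there is no complex $E$ at which two of the numbers
(\ref{mu}) are rational. This excludes only a countable union of proper algebraic
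subsets of the parameter space. For a generic field $H_1$ has the form
(\ref{odd}), so $\sigma=-1$. Its potential takes the values $e_j=w_j^2/R_j$ at
$z=j$, and these three values are distinct.

Suppose that some chain leads from a generic $H_1$ to a Hamiltonian $\tilde H$
with potential $\tilde V$. Suppose also that $\tilde V$ and $(dx/d\tilde z)^2$
are rational in some variable $\tilde z$, and that the quadratic differential
$dx^2$ has at most three poles on the $\tilde z$-sphere.

{\it The function $\tilde V(z)$ has finitely many branches.} Continue the chain
along any path to a point $z_0\ne0,1,\infty$. For $H_1$ the point $z_0$ is at
worst a regular singularity, with scalar monodromy for all $E$. Each step
preserves this property. Indeed, $U_z/U$ is meromorphic at $z_0$ with at most a
simple pole, and for $E\ne E_0$ the new solutions are
$r^{-1/2}(\psi_z-U_z\psi/U)$. The value $E=E_0$ follows by continuity. In
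particular $\tilde V$ continues meromorphically along all paths in
$\C\setminus\{0,1\}$.

Let $s$ be the zero of $q$, and put $X=x-x(s)$, which vanishes like
$(z-s)^{3/2}$. By (\ref{field}), $\phi\sim-1/(6X)$, so the potential of $H_1$
behaves as $l(l-1)/X^2$ with $l=\frac16$. A step with $U\sim X^l$ changes
$l(l-1)$ into $l(l+1)$. Hence $l\in\pm\frac16+\mathbb Z$ all along the chain, and
every branch of $\tilde V$ has a pole at $s$.

By hypothesis $dx/d\tilde V$ is an algebraic function of $\tilde V$. So near $s$
it equals one of finitely many Puiseux series at $\tilde V=\infty$. For each of
them the equation
\[
\int_\infty^{\tilde V}\frac{dx}{d\tilde V}\,d\tilde V=\pm\int_s^z\sqrt r\,dz
\]
has finitely many solutions $\tilde V(z)$. This proves the assertion.

{\it The chain can be taken rational.} The chain provides a nonzero operator $L$
with $\tilde HL=LH_1$. Choose one of least order. Its leading coefficient in
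$d/dx$ is constant, so $L$ is unique up to a factor. The space $\ker L$ consists
of generalized eigenfunctions of $H_1$, so $L$ can be continued analytically.
Some power of any loop restores $\tilde V$ and $\sqrt r$. By uniqueness that power
preserves $\ker L$.

If $L$ has positive order, $\ker L$ contains an eigenfunction $U$ with some
eigenvalue $E_0$. It contains no second independent one with this eigenvalue,
since otherwise $H_1-E_0$ could be cancelled from $L$. So the line spanned by $U$
is fixed by a power of each $G_j$. At least two of the numbers $\mu_j(E_0)$ are
not rational, and for those $j$ the matrix $G_j$ has the same eigenlines as its
powers. Any two $G_j$ generate the monodromy group. Hence the line is invariant,
and $dU/U$ is a rational differential with at most simple poles.

The step defined by $U$ is thus rational. It preserves the values $e_j$, and hence
the functions $\mu_j(E)$, because its superpotential is regular in $z$ at
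$0,1,\infty$, where $dx$ has poles. It reverses the sign of the local monodromy
exactly at the two zeros of $R$, so it also preserves $\sigma$. We write $L=L_1A$
and repeat the argument. After finitely many steps we find that $\tilde V$ is
rational in $z$, takes the values $e_j$ at $z=j$, and has $\sigma=-1$.

{\it The two variables agree.} The field $\C(\tilde V,\tilde V'^2)$ lies in both
$\C(z)$ and $\C(\tilde z)$. By L\"uroth's theorem it equals $\C(\zeta)$, where
$\zeta(z)$ is rational of some degree $N$. The differential
$dx^2=d\tilde V^2/\tilde V'^2$ is defined on the $\zeta$-sphere. Under a map of
local degree $d$, a point of order $k$ of a quadratic differential pulls back to
a point of order $d(k+2)-2$. So double poles correspond exactly to double poles,
and $\{0,1,\infty\}$ is a union of fibres of $\zeta$.

Since the $e_j$ are distinct, each of these three points is a whole fibre. The
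Riemann--Hurwitz formula gives $3(N-1)\le2N-2$, so $N=1$. Hence $z$ is a rational
function of $\tilde z$. There are at most three poles on the $\tilde z$-sphere,
so each of $0,1,\infty$ has a single preimage. The same count then shows that $z$
is a M\"obius function of $\tilde z$.

On the $\tilde z$-sphere, therefore, $dx^2$ has three double poles and two simple
zeros, and $\tilde H$ has parity $-1$. By contrast, a Natanzon potential has
parity $+1$. For a confluent Natanzon potential $dx^2$ has at most two poles. For
(\ref{Ish}), and for (\ref{odd}) with a double zero of $R$, it has no simple
zero. We have proved the following.

\begin{theorem}
For a generic field (\ref{field}), no chain connects $H_1$ to a Natanzon or
confluent Natanzon potential, to the potential (\ref{Ish}), or to a potential
(\ref{odd}) in which $R$ has a double zero. This holds whatever variable is used
to define the latter potentials.
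\end{theorem}

Since chains can be composed, $H_1$ is not connected to any SUSY partner of those
potentials either. The same is true for the deformed fields (\ref{Phi}).

\section*{Conclusion}

The Dirac equation in the fields (\ref{field}) and (\ref{Phi}) has been solved by
Eqs.~(\ref{sol}), (\ref{T}) and (\ref{quant}), which contain the solution of
\cite{DMA} as a special case. The kinks (\ref{cubic}) show that the SWKB
condition can be exact without shape invariance. The Natanzon potentials, the
potential (\ref{Ish}) and the family (\ref{field}) generate all Gauss solvable
potentials by SUSY transformations, and the last family is needed because of its
parity. The classification does not cover confluent functions or
energy-dependent arguments, and it does not determine which chains end in a
field that is regular on the real line.

\begin{thebibliography}{99}
\bibitem{JR} R. Jackiw and C. Rebbi, Phys. Rev. D {\bf 13} (1976) 3398.
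\bibitem{CKS} F. Cooper, A. Khare and U. Sukhatme, Phys. Rep. {\bf 251} (1995)
267.
\bibitem{DMA} F. Darabi, S. K. Moayedi and A. R. Ahmadi, {\it Exact solutions of
Dirac equation on (1+1)-dimensional spacetime coupled to a static scalar field},
arXiv preprint (July 2005).
\bibitem{Mi} B. Mielnik, J. Math. Phys. {\bf 25} (1984) 3387.
\bibitem{Na} G. A. Natanzon, Vestnik Leningrad Univ. {\bf 10} (1971) 22; English
translation, arXiv:physics/9907032.
\bibitem{OS} S. Odake and R. Sasaki, Phys. Lett. B {\bf 702} (2011) 164.
\bibitem{Ho} C.-L. Ho, {\it Dirac(-Pauli), Fokker-Planck equations and
exceptional Laguerre polynomials}, arXiv:1008.0744.
\bibitem{LO} A. L\'opez-Ortega, {\it New conditionally exactly solvable
potentials of exponential type}, arXiv:1602.00405.
\bibitem{Is} A. M. Ishkhanyan, {\it Schr\"odinger potentials solvable in terms of
the general Heun functions}, arXiv:1601.03360.
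\bibitem{II} T. A. Ishkhanyan and A. M. Ishkhanyan, {\it The third
five-parametric hypergeometric quantum-mechanical potential}, arXiv:1801.07247.
\bibitem{DG} J. J. Duistermaat and F. A. Gr\"unbaum, Commun. Math. Phys.
{\bf 103} (1986) 177.
\bibitem{Ob} A. A. Oblomkov, Theor. Math. Phys. {\bf 121} (1999) 1574.
\bibitem{Co} T. Combot, {\it Integrability of the one dimensional Schr\"odinger
equation}, arXiv:1609.04348.
\bibitem{GGM} M. A. Garc\'{\i}a-Ferrero, D. G\'omez-Ullate and R. Milson,
J. Math. Anal. Appl. {\bf 472} (2019) 584.
\bibitem{GM} A. Grigorev and E. Mukhin, {\it Monodromy free Schr\"odinger
operators and affine $\mathfrak{sl}_2$ master functions}, arXiv:2605.30164.
\bibitem{BWN} D. Batic, R. Williams and M. Nowakowski, {\it Potentials of the
Heun class}, arXiv:1212.0448.
\bibitem{KV} A. Khare and Y. P. Varshni, Phys. Lett. A {\bf 142} (1989) 1.
\bibitem{NS} Y. Nasuda and N. Sawado, {\it Numerical study of the SWKB condition
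of novel classes of exactly solvable systems}, arXiv:2004.04927.
\bibitem{Er} A. Erd\'elyi et al., {\it Higher Transcendental Functions}, Vol.~1
(McGraw-Hill, 1953), Ch.~2.
\bibitem{CBC} A. Comtet, A. D. Bandrauk and D. K. Campbell, Phys. Lett. B
{\bf 150} (1985) 159.
\bibitem{Go} W. M. Goldman, {\it Trace coordinates on Fricke spaces of some
simple hyperbolic surfaces}, in Handbook of Teichm\"uller Theory, Vol.~II (EMS,
2009).
\end{thebibliography}
\end{document}
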